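\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\renewcommand{\P}{{\mathbf P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Le}{{\mathcal L}}
\newcommand{\integers}{{\mathbb Z}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ann}{ann}
\renewcommand{\qed}{{\hfill $\Box$}}
\newcommand{\demo}{\noindent{\sc proof.}\,\,\,}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{On the Cohen-Macaulay property of level subschemes}
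\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\bigskip
\parbox{12cm}{\small
We give a short proof of the projective normality theorem of Chipalkatti
and Geramita for parameter spaces of artin level algebras. It needs no
explicit free resolution and no Kronecker coefficients. It also shows that
their hypotheses for projective normality already make these spaces
arithmetically Cohen-Macaulay.}
\bigskip

The level quotients of $k[x_1,x_2]$ with a given type and socle degree are
parametrised by a Grassmannian. Those whose Hilbert function is at most $r$
in degree $i$ form a determinantal subscheme $\Le(i,r)$. Chipalkatti and
Geramita \cite[Theorem 4.4]{CG} gave sufficient conditions for its
Pl{\"u}cker embedding to be projectively normal, and stronger ones for it to
be arithmetically Cohen-Macaulay. Their proof starts from Lascoux's
description of all the syzygies of a determinantal ideal. The point of this
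note is that one only needs a bound on the degrees of these syzygies, and
that the bound can be seen on an open set where the ideal is a complete
intersection.

The theorem is recalled in the first section, which ends with a comparison
of the two proofs.

\section{Notation and Preliminaries}
We work over an algebraically closed field $k$ of characteristic zero.
Let $W$ be a vector space of dimension $N=t+\nu$, where $t,\nu \ge 1$.
The Grassmannian $G=G(t,W)$ of $t$-dimensional subspaces has dimension
$t\nu$. Its tautological subbundle is denoted $\B$, so that
$\O_G(-1)=\det \B$. Subschemes of $G$ are always embedded in
$\P=\P(\bigwedge^t W)$ by the Pl{\"u}cker map.

A finite dimensional rational $GL_t$-module $M$ determines a vector bundle
$M(\B)$ on $G$, by applying the representation to the transition matrices
of $\B$. The weights of $M$ are vectors in $\integers^t$. We say that $M$
has \emph{weights in $[0,\nu]$} if each coordinate of each weight lies in
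this interval; \emph{weights $\le \nu$} is understood similarly.

As in \cite{CG}, projective normality of a closed subscheme
$X \subseteq \P$ means surjectivity of
\begin{equation}
H^0(\O_\P(m)) \lra H^0(\O_X(m))
\label{restriction} \end{equation}
for all $m \ge 0$. It is classical that $G$ has this property. One calls $X$
arithmetically Cohen-Macaulay (ACM) if its homogeneous coordinate ring is
Cohen-Macaulay. When $\dim X>0$, the characterisation of depth by local
cohomology shows that $X$ is ACM iff, for every $m \in \integers$, the map
(\ref{restriction}) is onto and $H^j(\O_X(m))=0$ for $0<j<\dim X$.

\subsection{Level subschemes}
Let $R=k[x_1,x_2]$ act on $S=k[y_1,y_2]$ by differentiation. A point
$\Lambda$ of $G(t,S_d)$ corresponds to the level algebra $R/\ann(\Lambda)$,
of type $t$ and socle degree $d$. For $1 \le i \le d$, the value of its
Hilbert function at $i$ is the rank at $\Lambda$ of the differentiation map
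\[ \phi_i: R_{d-i} \otimes \B \lra S_i \otimes \O_G. \]
For $r \le i$, the $(r+1)$-minors of $\phi_i$ define the scheme $\Le(i,r)$.
The two hypotheses of \cite{CG} are:
\begin{enumerate}
\item[(C1)] every component of $\Le(i,r)$ has codimension
\[ (t(d-i+1)-r)(i+1-r); \]
\item[(C2)] $r-(d-i)(i-r) \ge t$.
\end{enumerate}

\begin{Theorem}[Chipalkatti--Geramita] \label{theorem.cg}
Under C1 and C2, the scheme $\Le(i,r)$ is projectively normal. It is ACM if,
in addition, $t=1$ or the inequality in C2 is strict.
\end{Theorem}

\subsection{Summary of results}
In section 2 we bound the degrees of the syzygies of a generic determinantal
ideal. In section 3 we deduce that C1 and C2 imply \emph{both} conclusions of
Theorem \ref{theorem.cg}, without the additional hypothesis. The argument
applies to any map from copies of $\B$ to a trivial bundle.

The plan of resolving the structure sheaf by bundles $M(\B)$ with little
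cohomology comes from \cite{CG}, whose proof is the only earlier one we know.
There the terms of Lascoux's resolution \cite{La} are decomposed by means of
Kronecker coefficients, the summands are controlled by a theorem of Dvir
\cite{Dvir}, and their cohomology is found by Bott's theorem. Here the first
three steps are replaced by Lemma \ref{lemma.degrees}, which uses only that
the generic determinantal ideal is prime and perfect. A single vanishing
statement then gives both conclusions, with no separate discussion of $t=1$.

The proof is complete at the end of section 3. It quotes Bott's theorem once,
for Proposition \ref{prop.vanishing}. Section 4, which may be skipped, proves
that proposition directly, so that Bott's theorem can be dispensed with too.

\section{Syzygies of generic determinantal ideals}
Let $Z$ be a matrix of indeterminates with $f$ rows and $e$ columns, and let
$J$ be the ideal of $(r+1)$-minors in $P=k[Z]$. Assume $1 \le r<f$ and
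$r \le e$, and write
\[ b=f-r, \qquad c=b\,(e-r). \]
Let $F_\bullet$ be the minimal free resolution of $P/J$. We need the
following standard facts, for which see \cite{HE} or \cite[\S\S 2--3]{BV}.
The second one is the general base change property of perfect ideals
\cite[Theorem 3.5]{BV}.

\begin{Theorem}[Hochster--Eagon] \label{theorem.he}
The ideal $J$ is prime of height $c$, and $F_\bullet$ has length $c$.
If $A$ is a Cohen-Macaulay local $P$-algebra such that $JA$ has height $c$
or equals $A$, then $F_\bullet \otimes_P A$ resolves $A/JA$.
\end{Theorem}

The group $GL_e$ acts on $P=\Sym((k^e)^{\oplus f})$ by column operations.
By complete reducibility, the minimal generators at each step of the
resolution may be chosen to span a $GL_e$-submodule. Thus
$F_p=P \otimes T_p$ for certain $GL_e$-modules $T_p$, with $T_0=k$ and
equivariant differentials. A weight of $T_p$ records the degrees of a basis
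element of $F_p$ in the $e$ columns of $Z$. In particular its coordinates
are nonnegative.

\begin{Lemma} \label{lemma.degrees}
Let $w=(w_1,\dots,w_e)$ be a weight of $T_p$, where $p>0$.
\begin{enumerate}
\item[(i)] We have $w_\ell \le b$ for all $\ell$.
\item[(ii)] If exactly $s$ of the $w_\ell$ are nonzero, then
$p \le b\,(s-r)$.
\end{enumerate}
\end{Lemma}

\demo Since $T_p \neq 0$, we have $e>r$. For (i), grade $P$ by the degree in
the $\ell$-th column alone. By Theorem \ref{theorem.he}, the dual complex
\[ 0 \ra F_0^* \ra F_1^* \ra \dots \ra F_c^* \ra \omega \ra 0 \]
is a minimal resolution of $\omega=\Ext^c_P(P/J,P)$. An associated prime of
$\omega$ contains $J$, and has height $\le c$ by the Auslander--Buchsbaum
formula, so it equals $J$. Choose an $r$-minor $\delta$ of $Z$ which avoids
the $\ell$-th column. As $\delta \notin J$, the module $\omega$ embeds in its
localisation $\omega_\delta$.

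Row and column reduction shows that $JP_\delta$ is generated by the $c$
minors which border $\delta$ with one more row and one more column. Since its
height is $c$, their Koszul complex resolves $P_\delta/JP_\delta$.
Exactly $b$ of these minors have degree one, and the others have degree zero.
Hence $\omega_\delta$ is generated over $P_\delta$ by an element of degree
$-b$. But $\deg \delta=0$, so $\omega_\delta$ lives in degrees $\ge -b$, and
therefore so does $\omega$.

By minimality, each homogeneous basis element of a module in the dual
complex has a nonzero image in the next module to the right. Going from right
to left, we see that all the $F_p^*$ live in degrees $\ge -b$. This is (i).

For (ii), let $Z'$ consist of the $s$ columns in question, and let
$J' \subseteq k[Z']$ be its ideal of $(r+1)$-minors. The part of $F_\bullet$
having degree zero in all the other columns is a minimal free resolution of
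$k[Z']/J'$ over $k[Z']$. Its $p$-th term is nonzero. Hence $s>r$, and Theorem
\ref{theorem.he} applied to $Z'$ gives $p \le b\,(s-r)$. \qed

\begin{Remark} \rm
These bounds are implicit in Lascoux's formulae. The devices used above
(dualising the resolution of a perfect ideal, inverting a minor, restricting
a multigraded resolution to some of the variables) are all familiar; see
\cite{BV} for the first two.
\end{Remark}

\section{Projective normality of level subschemes}

\subsection{Bundles without intermediate cohomology}
Let $M$ be irreducible, with highest weight
$\alpha_1 \ge \dots \ge \alpha_t$. For the bundle $M(\B)$, Bott's theorem
(\cite{Bott}, or \cite[Corollary 4.1.9]{Weyman}) reads as follows.
If $0 \le \alpha_\ell-\ell<\nu$ for some $\ell$, then all cohomology vanishes.
Otherwise it is concentrated in degree $j\nu$, where $j$ is the number of
$\ell$ such that $\alpha_\ell-\ell \ge \nu$. We need only one consequence.
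(Compare \cite{CM}, where the irreducible homogeneous ACM bundles on $G$ are
classified by this method.)

\begin{Proposition} \label{prop.vanishing}
Let $M$ have weights in $[0,\nu]$. Suppose that $H^q(G,M(\B)(m)) \neq 0$ for
some $m \in \integers$ and some $0<q<t\nu$. Then $q=j\nu$ for an integer $j$,
and $M$ has the weight
\[ (\underbrace{\nu,\dots,\nu}_{j},0,\dots,0). \]
\end{Proposition}

\demo We may take $M$ irreducible, with highest weight $\rho$. Apply Bott's
theorem with $\alpha_\ell=\rho_\ell-m$. It gives $q=j\nu$, where $0<j<t$,
$\alpha_j \ge \nu+j$ and $\alpha_{j+1} \le j$. Hence
$\rho_j-\rho_{j+1} \ge \nu$, which forces $\rho_j=\nu$ and $\rho_{j+1}=0$.
\qed

\subsection{Degeneracy loci}
Consider an arbitrary morphism
\[ \phi: \B^{\oplus a} \lra \O_G^{\oplus f} \]
on $G=G(t,W)$. Fix $1 \le r<f$, let $X$ be the subscheme defined by the
$(r+1)$-minors of $\phi$, and put
\[ e=ta, \qquad b=f-r, \qquad c=b\,(e-r). \]

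\begin{Theorem} \label{theorem.main}
Assume that $ab \le \nu$, and that every component of $X$ has codimension
$c$. Then $X$ is projectively normal and ACM.
\end{Theorem}

\demo Any $b$ rows of $\phi$ are given by $ab$ elements of
$H^0(\B^*)=W^*$. Since $ab \le \nu$, these linear forms vanish on some
$\Lambda \in G$, and then $\Lambda \in X$. Thus $X$ is nonempty, so that
$r \le e$, and
\begin{equation}
\dim X=t\nu-c=t(\nu-ab)+br>0.
\label{dimX} \end{equation}

Let $GL_t$ act on $k^e=(k^t)^{\oplus a}$ diagonally, and let
$\E_p=T_p(\B)$. The entries of $\phi$ define an algebra map
$\Sym(\B^{\oplus af}) \ra \O_G$, which turns the equivariant differentials
$T_p \ra P \otimes T_{p-1}$ into a complex
\begin{equation}
0 \ra \E_c \ra \dots \ra \E_1 \ra \E_0=\O_G \ra \O_X \ra 0.
\label{resolution} \end{equation}
In a local frame of $\B$, this is obtained from $F_\bullet$ by substituting
the matrix of $\phi$ for $Z$. It is exact by Theorem \ref{theorem.he}.
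Everything now rests on one vanishing statement.

\begin{Lemma} \label{lemma.main}
We have $H^q(\E_p(m))=0$ for all $m \in \integers$ and $0<q<p+\dim X$.
\end{Lemma}

Grant this for the moment, and break (\ref{resolution}) into short exact
sequences. If $0<j<\dim X$, then $H^{j+p}(\E_p(m))=0$ for all $p \ge 0$,
hence $H^j(\O_X(m))=0$. Likewise $H^p(\E_p(m))=0$ for all $p \ge 1$, hence
$H^1(\I(m))=0$ for the ideal sheaf $\I$ of $X$ in $G$. Thus both of the maps
\[ H^0(\O_\P(m)) \lra H^0(\O_G(m)) \lra H^0(\O_X(m)) \]
are onto for every $m \in \integers$, and the theorem follows. \qed

\medskip
\noindent {\sc Proof of Lemma \ref{lemma.main}.}\,
A $GL_t$-weight of $T_p$ is obtained from a $GL_e$-weight by adding up its
coordinates in $t$ groups of $a$. By Lemma \ref{lemma.degrees}(i), the
$GL_t$-module $T_p$ has weights in $[0,ab] \subseteq [0,\nu]$.

Suppose that $H^q(\E_p(m)) \neq 0$ for some $q$ in the stated range.
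Since $p \le c$, we have $0<q<t\nu$. By Proposition \ref{prop.vanishing},
$q=j\nu$ and $T_p$ has the $GL_t$-weight $(\nu,\dots,\nu,0,\dots,0)$, with
$j>0$ nonzero entries. This is possible only if $p>0$, $\nu=ab$, and the
$GL_e$-weight giving rise to it has exactly $ja$ nonzero entries. Now Lemma
\ref{lemma.degrees}(ii) and (\ref{dimX}) give
\[ p \le b\,(ja-r)=q-\dim X, \]
a contradiction. \qed

\medskip
The following corollary contains Theorem \ref{theorem.cg}.

\begin{Corollary} \label{corollary.level}
Under C1 and C2, the scheme $\Le(i,r)$ is projectively normal and ACM.
\end{Corollary}

\demo Take $W=S_d$ and $\phi=\phi_i$, so that $a=d-i+1$, $b=i+1-r$ and
$\nu=d+1-t$. Then
\[ \nu-ab=r-(d-i)(i-r)-t. \]
Hence C2 says that $ab \le \nu$. It also implies $\nu \ge 1$ and
$r \ge t \ge 1$. Finally, C1 is the codimension hypothesis of Theorem
\ref{theorem.main}. \qed

\begin{Example} \rm
According to \cite[Example 4.2]{CG}, the scheme
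$\Le(5,4) \subseteq G(2,S_7)$ has two components and satisfies C1. Here
$a=3$, $b=2$ and $\nu=6$, so C2 is an equality and Theorem \ref{theorem.cg}
gives only projective normality. By the corollary, this scheme is ACM.
\end{Example}

\begin{Remark} \rm
No special property of $\phi_i$ has been used. For level algebras in any
number of variables, Theorem \ref{theorem.main} shows that $\Le(i,r)$ is ACM
whenever $1 \le r<\dim S_i$, all its components have the expected
codimension, and
\[ (\dim R_{d-i})(\dim S_i-r) \le \dim S_d-t. \]
\end{Remark}

\section{A substitute for Bott's theorem}
Here is a second proof of Proposition \ref{prop.vanishing}, based on Euler's
formula and Serre duality. Identity (\ref{euler}) below is a one-column
relative of the classical identities of Cayley and Capelli. See \cite{CSS}
for these, and \cite{LRWW} for their use with maximal minors. The modules $H$
which appear in the proof are determined completely in \cite{RWW}, but we do
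not need that result.

\begin{Lemma} \label{lemma.euler}
\begin{enumerate}
\item[(i)] If $M$ has weights $\le \nu$, then $H^q(M(\B))=0$ for $q>0$.
\item[(ii)] If $M$ is irreducible and nontrivial with weights in $[0,\nu]$,
then $M(\B)$ has no cohomology at all.
\end{enumerate}
\end{Lemma}

\demo Let $U \subseteq W^t$ be the set of linearly independent tuples
$(v_1,\dots,v_t)$, and let $v_{1j},\dots,v_{Nj}$ be the coordinates of $v_j$.
Compute $H=H^q(U,\O_U)$ by the \v{C}ech complex of the affine open sets
$\{\Delta \neq 0\}$, where $\Delta$ runs over the Pl{\"u}cker coordinates.
This shows that $H$ is a rational $GL_t$-module, that polynomial differential
operators act on it, and that
\[ H^q(G,M(\B))=(H \otimes M)^{GL_t}=\Hom_{GL_t}(M^*,H). \]
The Lie algebra of $GL_t$ acts on $H$ by the operators
$E_{uj}=\sum_\ell v_{\ell u}\,\partial/\partial v_{\ell j}$.

If (i) fails, then for some $q>0$ there is a highest weight vector
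$h \neq 0$ in $H$ whose weight $w$ is a weight of $M^*$. That is,
\begin{equation}
E_{uj}\,h=0 \;\; \text{for $u<j$}, \qquad
E_{jj}\,h=w_j\,h \;\; \text{with $w_j \ge -\nu$}.
\label{highest} \end{equation}
Each localisation $H_\Delta$ is zero, being a higher cohomology group of an
affine variety. Moreover, multiplication by $\Delta$ preserves
(\ref{highest}), raising each $w_j$ by one. After multiplying $h$ by a
suitable monomial in the $\Delta$, we may therefore assume that $h \neq 0$ is
killed by all of them. If we write $\eta_j=v_j \wedge \dots \wedge v_1$ and
$\eta_0=1$, this says that $\eta_t\,h=0$ in $\bigwedge^t W \otimes H$.

Let $\iota_\ell$ denote contraction with the $\ell$-th coordinate function
on $W$. Then
\begin{equation}
\sum_{\ell=1}^N \iota_\ell\,\frac{\partial}{\partial v_{\ell j}}\,(\eta_j\,h)
=(N-j+1+w_j)\,\eta_{j-1}\,h.
\label{euler} \end{equation}
Indeed, differentiating $\eta_j$ contributes $(N-j+1)\,\eta_{j-1}h$.
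Differentiating $h$ contributes $\eta_{j-1}E_{jj}h$, together with multiples
of the $E_{uj}h$ for $u<j$, which vanish. The scalar in (\ref{euler}) is at
least $t-j+1>0$. Hence $\eta_jh=0$ implies $\eta_{j-1}h=0$, and we arrive at
$h=0$. This contradiction proves (i).

For (ii), only $q=0$ remains. The complement of $U$ has codimension
$\nu+1 \ge 2$, so $H$ is the polynomial ring $k[v_{\ell j}]$. The weights of
$M^*$ are $\le 0$, hence an equivariant map $M^* \ra H$ takes values in the
constants, and must be zero. \qed

\medskip
\noindent {\sc Second proof of Proposition \ref{prop.vanishing}.}\,
The canonical bundle of $G$ is $(\det \B)^N$. Thus $M(\B)(m)$ and its Serre
dual come from the modules $M \otimes \det^{-m}$ and
$M^* \otimes \det^{N+m}$. The first has weights $\le \nu$ if $m \ge 0$, and
the second if $m \le -t$. By Lemma \ref{lemma.euler}(i), we must have $m=-j$
with $0<j<t$.

Let $Y$ be the variety of flags $\Lambda' \subset \Lambda \subset W$ of
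dimensions $t-j$ and $t$. It has tautological bundles $\B' \subset \B$ and
$\B''=\B/\B'$. The projection $Y \ra G$ is a Grassmann bundle, so pulling
back to $Y$ does not change cohomology. The pullback of $M(\B)(-j)$ has a
filtration with quotients
\[ {\mathcal Q}=M'(\B') \otimes M''(\B'') \otimes (\det \B)^j, \]
where $M' \otimes M''$ runs over the irreducible summands of $M$ under
$GL_{t-j} \times GL_j$. Choose one such that $H^q(Y,{\mathcal Q}) \neq 0$.

Consider the other projection $\pi: Y \ra G'=G(t-j,W)$. On a fibre
$G(j,W/\Lambda')$, where $\dim W/\Lambda'=j+\nu$, the Serre dual of
${\mathcal Q}$ comes from $(M'')^* \otimes \det^\nu$. This module has weights
in $[0,\nu]$, so it must be trivial by Lemma \ref{lemma.euler}(ii).
Thus $M''=\det^\nu$. Now $(\det \B'')^\nu \otimes (\det \B)^j$ is the relative
canonical bundle of $\pi$, and the fibres have dimension $j\nu$. Hence
\[ H^q(Y,{\mathcal Q})=H^{q-j\nu}(G',M'(\B')). \]
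Lemma \ref{lemma.euler}, applied on $G'$, shows that $q=j\nu$ and that $M'$
is trivial. So $(0,\dots,0,\nu,\dots,\nu)$ is a weight of $M$, with $\nu$
occurring $j$ times, and so is any permutation of it. \qed

\begin{Remark} \rm
Characteristic zero is used for complete reducibility, and again in each
proof of Proposition \ref{prop.vanishing}. The degree bounds of Lemma
\ref{lemma.degrees} need only the grading by columns, and their proof works
over any field. We make no claim about Theorem \ref{theorem.main} in positive
characteristic.
\end{Remark}

\end{document}
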